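\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Observability of the Flavor Dependence of the
Neutrino Charge Radius to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the difference between the charge radii of two neutrino
flavors is a target-independent observable to all orders in the Standard
Model couplings, at leading power in $1/M_W^2$. The target may be
elementary or composite, and of any charge. This difference was known
through two loops. We obtain it at three loops, with exact dependence on
the lepton mass ratios and with hadrons included. For $\nu_e$ and
$\nu_\mu$ we also obtain the leptonic four-loop term.
\end{abstract}

\maketitle

An off-shell vertex of a non-Abelian theory changes with the gauge in
which it is computed. The slope of the $\gamma^*\nu\nu$ vertex therefore
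does not by itself define a neutrino charge radius (NCR) \cite{old}.
After several gauge-invariant substitutes had been proposed
\cite{substitutes}, the pinch technique was used to construct a one-loop
NCR that is independent of the gauge and of the target \cite{BPV},
\begin{equation}
\langle r^2_{\nu_i}\rangle=\frac{G_F}{4\sqrt2\,\pi^2}
\left[3-2\ln\frac{m_i^2}{M_W^2}\right],\qquad i=e,\mu,\tau .
\label{one}
\end{equation}
Fujikawa and Shrock disputed its observability, and proposed to use a
difference of cross sections between flavors \cite{FS}. Bernab\'eu,
Papavassiliou and Vidal replied that this observable measures the
difference of the radii (\ref{one}) \cite{Reply}. Both arguments were
made at one loop.

Later work has gone further in several directions. The gauge
cancellations of the pinch technique were extended to all orders in
\cite{BPB}, where the radius itself is given at one loop. The flavor
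dependence of coherent scattering and of neutrino refraction, known at
one loop from \cite{Sehgal,BLM}, was reformulated in the four-fermion
effective theory \cite{HT,TMPP}. This gave the most accurate result known
to us, the two-loop factor $1+3\alpha/4\pi$ multiplying the difference
of the radii. Three-photon exchange with a nucleus at nonzero momentum
transfer was computed in \cite{Plestid}.

This last contribution shows why the one-loop argument is not enough.
At higher orders the neutrino exchanges any number of photons with the
target. Such graphs are not linear in the charge of the target, and they
resolve its structure. Electroweak loops also correct the coupling of
each neutrino to its charged partner. We will see that two symmetries
control all these effects: the flavor symmetry of the short-distance
interactions, and the conservation of each lepton number at long
distances.

The results are as follows. We take massless neutrinos and
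$\theta_{\rm QCD}=0$. The $m_i$ are pole masses, $\alpha$ is the
fine-structure constant, $a=\alpha/\pi$, and $G_F$ is the coefficient of
the muon-decay operator. Let $T$ be any particle, nucleus or ion that is
stable under the strong and electromagnetic interactions. It has momentum
$p$, charge $Q$, and a net number $n_i$ of charged leptons of flavor $i$.
Write the $\nu_iT$ amplitude at momentum transfer $q\to0$, averaged over
the spin of $T$, as
\begin{equation}
{\cal M}_i=-\sqrt2\,G_F\,W_i(T)\;2p^\mu\,\bar u\gamma_\mu P_Lu .
\end{equation}
Then, {\it to all orders in the couplings},
\begin{equation}
W_i(T)-W_j(T)=n_i-n_j+\frac{\alpha}{3\pi}\,Q\,D_{ij}
+O\!\left(\frac{E^2}{M_W^2}\right),
\label{theorem}
\end{equation}
{\it where $D_{ij}$ is finite and independent of the gauge, of the
renormalization scale, and of $T$.} Here $E$ is the largest of the lepton
masses, the hadronic scale, and the neutrino energy in the rest frame of
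$T$. Estimates of power corrections are always understood up to
logarithms. At the same leading power, the all-order pinch-technique
radii, normalized as in (\ref{one}), satisfy
\begin{equation}
\langle r^2_{\nu_i}\rangle-\langle r^2_{\nu_j}\rangle
=\frac{G_F}{2\sqrt2\,\pi^2}\,D_{ij}.
\label{radius}
\end{equation}
Through three loops, for arbitrary lepton masses,
\begin{equation}
D_{ij}=\left(1+\frac34a-\frac3{32}a^2\right)\ln\frac{m_j^2}{m_i^2}
+\frac{a^2}{3}\int_0^\infty\frac{ds}{s}\,R(s)
\left[\kappa\Big(\frac{m_j^2}{s}\Big)
-\kappa\Big(\frac{m_i^2}{s}\Big)\right]+O(a^3).
\label{three}
\end{equation}
Here $R=R_{\rm had}+\sum_lR_l$, with $R_{\rm had}$ the usual $e^+e^-$
ratio in QCD and $R_l=(1+2m_l^2/s)(1-4m_l^2/s)^{1/2}$ above threshold.
The kernel is
\begin{equation}
\kappa(\rho)=\int_0^1\!dy\,(1+y)\ln\Big(1+\frac{\rho y^2}{1-y}\Big)
-\frac92\int_0^1\!dt\int_0^\infty\!\frac{z\,dz}{(1+z)^4}
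\ln\Big(1+\frac{\rho z}{t(1-t)}\Big).
\label{kernel}
\end{equation}
The leptonic four-loop term of $D_{e\mu}$ is given in (\ref{four}) and
(\ref{delta}). Steps (i)--(iii) below establish (\ref{theorem}) and
(\ref{radius}), and steps (iv) and (v) evaluate $D_{ij}$.

(i) {\it Short distances enter only through $G_F$.}
We use the large-mass expansion \cite{Smirnov}. At each order of
perturbation theory, and through order $1/M_W^2$, it replaces the heavy
fields by local operators of dimension at most six. Their matrix elements
are taken in QCD$\times$QED with massive leptons. The dimension-six
coefficients are computed with the lepton Yukawa couplings set to zero.
In that limit the Standard Model is invariant under independent $SU(3)$
rotations of the lepton doublets and of the lepton singlets, and the
operators inherit this symmetry.

Neutrinos have no interactions of dimension below six in the effective
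theory. The amplitude therefore contains a single operator with two
neutrino fields. After a Fierz rearrangement and use of the neutrino
equation of motion, every such operator is a product of
$\bar\nu_k\gamma^\mu P_L\nu_l$ with a fermion current or with
$\partial^\lambda F_{\lambda\mu}$. Four-neutrino operators do not
contribute at this order. The neutrino current is a singlet plus an octet
of the doublet $SU(3)$. The only octet available to pair with it is the
current of the left-handed charged leptons. Hence, to all orders,
\begin{equation}
{\cal L}=-2\sqrt2\,G\sum_{k,l}
(\bar\nu_k\gamma^\mu P_L\nu_l)(\bar\ell_l\gamma_\mu P_L\ell_k)
-\sum_k(\bar\nu_k\gamma^\mu P_L\nu_k)\,S_\mu ,
\label{eft}
\end{equation}
with $S_\mu$ independent of $k$. This is the structure found by explicit
matching in \cite{HT}. The first sum contains the muon-decay operator,
so $G=G_F$. This coefficient does not run, because the octet current is
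normalized by its Ward identity.

The operator $S_\mu$ cancels in a flavor difference, and we are left with
\begin{equation}
{\cal M}_i-{\cal M}_j=-\sqrt2\,G_F\,\bar u\gamma_\mu P_Lu\;
\langle T|K^\mu-K_5^\mu|T\rangle .
\label{diff}
\end{equation}
Here $K^\mu=J_i^\mu-J_j^\mu$, $J_i^\mu=\bar\ell_i\gamma^\mu\ell_i$, and
$K_5^\mu$ is the corresponding axial current. QCD$\times$QED conserves
parity, and no axial vector can be formed from $p$ and $q$. Thus
$K_5^\mu$ drops out of the spin average.

(ii) {\it The target enters only through its charges.}
Call a graph irreducible if the current cannot be separated from the rest
by cutting one photon line of momentum $q$. The irreducible correlator of
$J_i$ with $-J_{\rm em}$ is transverse, since both currents are
conserved. Write its scalar coefficient as $P_i(q^2)/12\pi^2$, with the
sign for which $P_i(0)=\ln(\mu^2/m_i^2)$ at one loop. Define
\begin{equation}
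D_{ij}=P_i(0)-P_j(0).
\label{def}
\end{equation}
The only renormalization of $J_i$ is its mixing with
$\partial_\lambda F^{\lambda\mu}$ \cite{CMW}, which subtracts the overall
divergence of $P_i$. In minimal subtraction this counterterm is
independent of the masses, and hence of $i$. So $D_{ij}$ is finite and
scale independent. It is gauge independent because it is built from
gauge-invariant currents. It is also infrared finite: all charged
particles are massive, so soft photons couple to closed charged loops
only through their field strength.

Each graph for $\langle K^\mu\rangle$ is either irreducible or consists
of this correlator, a full photon propagator, and an irreducible
electromagnetic vertex of $T$. Therefore, exactly,
\begin{equation}
\langle T|K^\mu|T\rangle=\Gamma_K^\mu(q)
+\frac{\alpha_{\rm eff}(q^2)}{3\pi}
\left[P_i(q^2)-P_j(q^2)\right]\Gamma_Q^\mu(q).
\label{dyson}
\end{equation}
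Here $\alpha_{\rm eff}$ is the effective charge, with
$\alpha_{\rm eff}(0)=\alpha$. The irreducible vertices $\Gamma_K$ and
$\Gamma_Q$ of $K$ and $J_{\rm em}$ contain all multiphoton exchanges and
all the structure of the target.

To evaluate them at $q=0$, give the photons inside irreducible graphs a
small mass. This is the usual infrared regulator, and we remove it after
$q\to0$, as in the definition of the electric charge of $T$. It preserves
both conservation laws, isolates the pole of $T$, and makes the vertices
regular at $q=0$. Let ${\cal G}(p)$ be the two-point function of any
local field, composite or not, that interpolates $T$. Couple constant
external fields $A_\mu$ and $b_\mu$ to $J_{\rm em}$ and $K$. They can be
removed by a position-dependent vector phase rotation of the quarks and
leptons, which has no anomaly. The interpolating field has charges $Q$
and $n_i-n_j$, so
\begin{equation}
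{\cal G}(p;A,b)={\cal G}\big(p-QA-(n_i-n_j)\,b\big).
\end{equation}
Expand to first order in $A$ and $b$, and compare the double poles at the
mass of $T$. This gives
\begin{equation}
\Gamma_Q^\mu(0)=2p^\mu Q,\qquad \Gamma_K^\mu(0)=2p^\mu(n_i-n_j),
\label{ward}
\end{equation}
for every value of the regulator. Equations (\ref{diff})--(\ref{ward})
prove (\ref{theorem}). In particular, for a nucleus the terms of order
$(Z\alpha)^3,(Z\alpha)^5,\dots$ vanish in the forward limit, together
with all their radiative corrections.

(iii) {\it The same constant gives the pinch-technique radii.}
To all orders, the pinch-technique vertex equals the proper vertex of the
background field method in the Feynman gauge \cite{Binosi}. Take it
between normalized on-shell neutrinos, and write it as
$ie\,q^2\widehat F_i(q^2)\gamma_\mu(1-\gamma_5)$, with
$\langle r^2_{\nu_i}\rangle=6\widehat F_i(0)$ \cite{BPB}.

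Apply the expansion of step (i) to this vertex. Its hard subgraphs
respect the flavor symmetry and the background $U(1)$ invariance. Those
in which a single heavy line of momentum $q$ separates the neutrino from
the rest are now absent. Such a line already supplies the factor
$1/M_W^2$ and carries no flavor, so these subgraphs contribute only to
$S_\mu$. The octet operator thus keeps the coefficient $G_F$.

The flavor difference of the vertex is then one insertion of $K-K_5$ in
an irreducible graph with one external photon. The axial part vanishes by
charge conjugation. The vector part gives
$\widehat F_i-\widehat F_j=G_F(P_i-P_j)/(12\sqrt2\,\pi^2)$, which is
(\ref{radius}) at $q^2=0$.

(iv) {\it Three loops.}
Consider the graphs for $P_i$ in which $J_{\rm em}$ is not attached to
the lepton loop carrying $J_i$. By Furry's theorem and irreducibility, at
least three photons must leave that loop, so these graphs start at order
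$a^3$. Through order $a^2$ two classes remain.

The first class has a single fermion loop. Its contribution to $P_i(0)$
is linear in $\ln(\mu^2/m_i^2)$, and the coefficient is the quenched
$\beta$ function $1+3a/4-3a^2/32$ \cite{Rosner}. The constant term is the
same for all flavors. This gives the first term of (\ref{three}).

The second class consists of the two-loop graphs, including the mass
counterterm, with a vacuum polarization inserted in the photon line. For
Euclidean $k$ the insertion replaces $1/k^2$ by
\begin{equation}
\frac a3\int\frac{ds}{s}\,\frac{R(s)}{k^2+s}.
\label{disp}
\end{equation}
We therefore need the two-loop $P(0)$ for a lepton of mass $m$ and a
photon of squared mass $s$. Put $\rho=m^2/s$ and use the regulated
propagator $\Delta(k^2)=(k^2+s)^{-1}-(k^2+\Lambda^2)^{-1}$.

Expressing the one-loop logarithm in terms of the pole mass adds
$2\delta m/m$ to $P(0)$. The one-loop mass shift \cite{PS} gives, for
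$\Lambda\to\infty$,
\begin{equation}
\frac{2\delta m}{m}=a\int_0^1dy\,(1+y)
\left[\ln\frac{\Lambda^2}{s}-\ln\Big(1+\frac{\rho y^2}{1-y}\Big)\right].
\label{mass}
\end{equation}

The other graphs can be read from the Euclidean effective Lagrangian in a
constant field. With the charge absorbed in the field, its quadratic term
is $F^2P(0)/48\pi^2$, where $F^2=F_{\mu\nu}F_{\mu\nu}$. The two-loop term
is obtained by closing the one-loop polarization tensor in that field
with $\Delta$. Only the average over orientations of the field is needed.
At order $F^2$ it equals $(k^2\delta_{\mu\nu}-k_\mu k_\nu)\Pi_F$, with
\begin{equation}
\Pi_F=-\frac{F^2}{24\pi^2k^4}\int_0^1dt\,h(z),\qquad
h(z)=1-\frac{3}{(1+z)^2}+\frac{2}{(1+z)^3},
\label{svz}
\end{equation}
and $z=t(1-t)k^2/m^2$. This is the gluon-condensate term of the
heavy-quark vector correlator \cite{SVZ}, with
$\langle\alpha_sG^2/\pi\rangle$ replaced by its Abelian counterpart
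$F^2/2\pi^2$. At $k=0$ it reduces to the Euler--Heisenberg value
$-F^2/(240\pi^2m^4)$. The contribution to $P(0)$ is
\begin{align}
&\frac{48\pi^2}{F^2}\,\frac{e^2}{2}\int\frac{d^4k}{(2\pi)^4}\,
3k^2\,\Pi_F\,\Delta
=-\frac{3a}{4}\int_0^1dt\int_0^\infty dk^2\,h(z)\,\Delta(k^2)\nonumber\\
&\qquad=-\frac{3a}{4}\int_0^1dt\int_0^\infty dz\,h'(z)
\left[\ln\frac{\Lambda^2}{s}-\ln\Big(1+\frac{\rho z}{t(1-t)}\Big)\right],
\label{field}
\end{align}
where we integrated by parts and let $\Lambda\to\infty$.

Since $h'=6z/(1+z)^4$ has unit integral, the sum of (\ref{mass}) and
(\ref{field}) is $a[\frac34\ln(\Lambda^2/s)-\kappa(\rho)]$. The cutoff
cancels between flavors. For $s\to0$ the difference is
$\frac34a\ln(m_j^2/m_i^2)$, the known two-loop term. Integrating with the
weight in (\ref{disp}) gives the second term of (\ref{three}).

To expand the result, insert
$\ln(1+x)=\int\frac{d\sigma}{2\pi i}\,\pi x^\sigma/(\sigma\sin\pi\sigma)$,
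with $0<{\rm Re}\,\sigma<1$, into (\ref{kernel}). All the remaining
integrals are Euler beta functions, and
\begin{gather}
\kappa(\rho)=\int\frac{d\sigma}{2\pi i}\,
\frac{\pi\rho^\sigma M(\sigma)}{\sigma\sin\pi\sigma},\\
M(\sigma)=\frac{3\,\Gamma(1+2\sigma)\Gamma(1-\sigma)}
{(2+\sigma)\Gamma(1+\sigma)}
-\frac{3\,\Gamma(2+\sigma)\Gamma(2-\sigma)\Gamma(1-\sigma)^2}
{4\,\Gamma(2-2\sigma)} .
\end{gather}
Near $\sigma=0$ and $\sigma=1$, respectively,
\begin{equation}
M=\frac34-\frac94\sigma+\Big(\frac{\pi^2}{2}-\frac{15}{8}\Big)\sigma^2
+\dots,\qquad M=\frac1{\sigma-1}+\frac76+\dots
\end{equation}
The pole at $\sigma=1$ gives $\kappa\simeq\rho(\ln\rho+1/6)$ for small
$\rho$, so the integral in (\ref{three}) converges at large $s$.

A lepton $l$ contributes $a^2[H(m_j^2/m_l^2)-H(m_i^2/m_l^2)]$ to
(\ref{three}). From
$\frac13\int\frac{ds}{s}R_l\,(m_l^2/s)^\sigma
=2B(2+\sigma,2+\sigma)/\sigma$ we find
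\begin{equation}
H(r)=\int\frac{d\sigma}{2\pi i}\,
\frac{2\pi B(2+\sigma,2+\sigma)}{\sigma^2\sin\pi\sigma}\,
M(\sigma)\,r^\sigma .
\end{equation}
Near $\sigma=0$ the fraction multiplying $M$ equals
$e^{-5\sigma/3}(1+\frac{31}{18}\sigma^2+\dots)/(3\sigma^3)$. The poles at
$\sigma=0$ and $-1/2$ govern large $r$, and the pole at $\sigma=1$
governs small $r$:
\begin{align}
H(r)&=\frac18\ln^2r-\frac76\ln r+\frac{\pi^2}{6}+\frac{101}{72}
-\frac{\pi^2}{2\sqrt r}+O(1/r), && r\gg1,\\
H(r)&=\frac{r}{15}\Big(\ln r-\frac{12}{5}\Big)+O(r^2), && r\ll1 .
\end{align}
Write the leptonic part of $D_{e\mu}$ as
$L+\frac34aL+a^2d_2+a^3d_3+\dots$, with $L=\ln(m_\mu^2/m_e^2)$. The terms
$H(1)$ cancel, and
\begin{equation}
d_2=\frac{L^2}{8}-\frac{121}{96}L+\frac{\pi^2}{6}+\frac{101}{72}
-\frac{\pi^2m_e}{2m_\mu}
+\frac{m_\mu^2}{15m_\tau^2}\Big(\ln\frac{m_\mu^2}{m_\tau^2}
-\frac{12}{5}\Big)
+O\Big(\frac{m_e^2}{m_\mu^2},\frac{m_\mu^4}{m_\tau^4}\Big).
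\label{dtwo}
\end{equation}

(v) {\it Four loops.}
In this step we keep only leptons, and neglect powers of $m_e/m_\mu$ and
$m_\mu/m_\tau$. The logarithms in $d_3$ follow from the renormalization
group, and the constant from a sum rule.

Below $m_\mu$ the theory is QED with electrons alone. It has just two
gauge-invariant vector operators of dimension three, so
\begin{equation}
J_e^\lambda-J_\mu^\lambda\;\longrightarrow\;
J_e^\lambda+c\,\partial_\nu F^{\nu\lambda}.
\label{match}
\end{equation}
The first coefficient is fixed by (\ref{ward}), and $c$ does not depend
on $m_e$. In this theory $J_e=-J_{\rm em}$, so $P_e(0)$ is the ordinary
charge renormalization. Let $\pi\bar a$ be its $\overline{\rm MS}$
coupling at the scale $m_\mu$. Then, to all orders,
\begin{equation}
D_{e\mu}=U(L)-\sum_{n\ge1}c_n\bar a^n,\qquad
U(L)=\frac3a-\frac3{\bar a},
\label{rg}
\end{equation}
where the $c_n$ are pure numbers. The four-loop $\beta$ function
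\cite{GKLS} and the three-loop relation between the on-shell and
$\overline{\rm MS}$ charges \cite{Broadhurst} read
\begin{align}
\frac{dU}{dL}&=1+\frac34\bar a-\frac{31}{96}\bar a^2-b_3\bar a^3+\dots,
& b_3&=\frac{2785}{10368}+\frac{13}{12}\zeta_3,\\
U(0)&=\frac{45}{16}a+u_2a^2+\dots,
& u_2&=-\frac{4867}{1728}+\frac{23}{24}\pi^2-\pi^2\ln2
+\frac{11}{32}\zeta_3 .
\end{align}
Thus $\bar a=a+a^2L/3+a^3(L^2/9+L/4+15/16)+\dots$. The two-loop term of
$D_{e\mu}$ fixes $c_1=45/16$. Equation (\ref{rg}) then reproduces both
logarithms of (\ref{dtwo}), which checks the kernel, and fixes
$c_2=u_2-\pi^2/6-101/72$. At the next order the coefficient of $L$ is
$-b_3-2c_2/3$, and
\begin{equation}
d_3=\frac{L^3}{36}-\frac{47}{144}L^2
+\Big(\frac{977}{384}-\frac{19}{36}\pi^2+\frac23\pi^2\ln2
-\frac{21}{16}\zeta_3\Big)L+\delta .
\label{four}
\end{equation}

To find $\delta$, note that
$\Delta\alpha_i(q^2)=\frac a3[P_i(0)-P_i(q^2)]$ is the part of the
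running of $\alpha$ in which a given external photon is attached to
lepton $i$. At spacelike $q^2$ the minimally subtracted $P_i$ has a
finite massless limit at each order, and this limit is independent of
$i$. Hence $P_i-P_j\to0$ as $q^2\to-\infty$, and we obtain the sum rule
\begin{equation}
D_{ij}=\frac{3\pi}{\alpha}\lim_{q^2\to-\infty}
\left[\Delta\alpha_i(q^2)-\Delta\alpha_j(q^2)\right].
\label{sumrule}
\end{equation}
Applied to the three-loop running \cite{Steinhauser}, it confirms the
constant $\pi^2/6+101/72$ in (\ref{dtwo}).

Sturm \cite{Sturm} has computed the four-loop running,
$-\frac14a^4\Pi^{(3)}$, as a polynomial in the logarithms
$\ln(-q^2/m_l^2)$ for each class of graphs. We obtain $\delta$ by setting
these logarithms to zero. The classes with a single mass then cancel
between $e$ and $\mu$. So do the graphs with one external photon on an
electron loop and the other on a muon loop, which occur in both $P_e$ and
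$P_\mu$. The $\tau$ loops decouple from the difference. What remains are
muon loops with electron insertions (his classes $l$, $Fl$, $ll$) and
electron loops with muon insertions ($h$, $Fh$, $hh$). With
$A_4=\ln^42+24\,{\rm Li}_4(1/2)$, the constant terms of
Eqs.~(26)--(31) of \cite{Sturm} give
\begin{align}
\Pi_l-\Pi_h={}&-\frac{91}{216}
+\pi^2\Big(\frac{107}{54}-\frac{88}{27}\ln2+\frac{65}{108}\ln^22\Big)
\nonumber\\
&-\frac{1519}{12960}\pi^4+\frac{803}{144}\zeta_3+\frac{31}{108}A_4,
\nonumber\\
\Pi_{Fl}-\Pi_{Fh}={}&-\frac{2653}{648}
+\pi^2\Big(\frac{26}{81}-\frac{\ln^22}{36}\Big)
-\frac{49}{4320}\pi^4+\frac{49}{36}\zeta_3+\frac{A_4}{36},\nonumber\\
\Pi_{ll}-\Pi_{hh}={}&-\frac{439}{243}-\frac{26}{81}\pi^2 .
\end{align}
By (\ref{sumrule}), $\delta$ is three quarters of their sum:
\begin{align}
\delta={}&-\frac{6145}{1296}
+\pi^2\Big(\frac{107}{72}-\frac{22}{9}\ln2+\frac{31}{72}\ln^22\Big)
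\nonumber\\
&-\frac{833}{8640}\pi^4+\frac{333}{64}\zeta_3+\frac{17}{72}A_4
\;\simeq\;-4.9053 .
\label{delta}
\end{align}

With $m_\mu/m_e=206.768283$ and $m_\tau/m_\mu=16.817$ one finds
$d_2=3.795$ and $d_3=-4.94$. As a check, the non-singlet four-loop
entries for $e$ and $\mu$ in Table~1 of \cite{Sturm} differ by
$1.06\times10^{-10}$, which contributes $10.9$ to $d_3$. The singlet
graphs add $(11/12-2\zeta_3)L=-15.86$, and the sum agrees with
(\ref{four}) to the precision of the table. For
$\alpha^{-1}=137.035999$, the four successive orders are
\begin{align}
D_{e\mu}^{\rm lep}&=10.66319752+0.01857651+0.00002048-0.00000006
\nonumber\\
&=10.68179445 .
\label{number}
\end{align}

We close with four remarks on the use and the limits of these results.

(a) For a spinless nucleus of charge $Z$ the forward cross section is
$d\sigma_i/d|q^2|=G_F^2W_i^2/2\pi$, with $W_i<0$. Two such measurements
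determine $D_{ij}=3\pi(W_i-W_j)/(Z\alpha)$, with no input on nuclear
structure or on the weak mixing angle. In neutral unpolarized matter the
terms proportional to $Q$ cancel. The potential difference
$V_e-V_\mu=\sqrt2\,G_FN_e$, with $N_e$ the electron density, therefore
receives no radiative correction at leading power. This extends the
one-loop cancellation of \cite{BLM} to all orders.

(b) The hadronic term of (\ref{three}) is exact in the strong
interaction, but we have not integrated it over data. Its size can be
estimated from the hadronic vacuum polarization term of the muon anomaly,
$a_\mu^{\rm HVP}\simeq7\times10^{-8}$ \cite{WP}. That term is the same
integral with a kernel close to $m_\mu^2/3s$. Saturating both integrals
with the $\rho$ meson gives the rough value
$D^{\rm had}_{e\mu}\approx3[\ln(m_\mu^2/m_\rho^2)+1/6]\,a_\mu^{\rm HVP}
\approx-8\times10^{-7}$. A term of this size does not affect the digits
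in
\begin{equation}
\langle r^2_{\nu_e}\rangle-\langle r^2_{\nu_\mu}\rangle
=1.73785\times10^{-33}\ {\rm cm}^2\qquad\mbox{(leading power)}.
\end{equation}
Hadronic terms of order $a^3$ have not been computed.

(c) The remainder in (\ref{theorem}) cannot be removed, in agreement with
the objection of \cite{FS} concerning mass terms. At one loop, with free
quarks, a neutron has a flavor-dependent amplitude although $Q=0$
\cite{BLM}:
\begin{equation}
W_i(n)\supset\frac{3\alpha}{4\pi\sin^2\theta_W}\,\frac{m_i^2}{M_W^2}
\Big(\ln\frac{M_W^2}{m_i^2}-\frac23\Big).
\end{equation}
In units of $\alpha/3\pi$ this is about $2\times10^{-4}$ for $\nu_\mu$
and $3\times10^{-2}$ for $\nu_\tau$. On nuclei it exceeds the three-loop
term, and for $\nu_\tau$ even the two-loop term. It would have to be
subtracted in an extraction of $D_{ij}$ at that accuracy, which is far
beyond present experiments.

(d) The argument says nothing about the flavor-independent part of
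(\ref{one}). That part belongs to $S_\mu$, where the photon equation of
motion trades it for four-fermion couplings, and separating it requires a
prescription such as the pinch technique. The flavor differences at
leading power need no such prescription, at any order.

\end{document}
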